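\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand\ip[2]{\langle#1,#2\rangle}

\title{A Jump in the Spectral Moore Bound for Regular and Bipartite Semiregular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $b(k,\ell,\theta)$ for the largest possible size of the valency-$k$ side of a $(k,\ell)$-semiregular bipartite graph with $\lambda_2\le\theta$, and put $q=(k-1)(\ell-1)$. We improve the spectral Moore bound on $b(k,\ell,\theta)$, by a factor of order up to $q^{1/4}$, in a window next to the second eigenvalue of a generalized $2m$-gon, for every $m\ge3$. The twisted triality hexagons show that the window cannot be widened when $m=3$. As a consequence, for large $d$, every $d$-regular graph with at least $(2+\varepsilon)(d-1)^{m-1}$ vertices has
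\[ \lambda_2\ge 2\sqrt{d-1}\cos(\pi/m)+c_\varepsilon d^{1/4}/m^3 . \]
For $m=3$, both the constant $2$ and the exponent $1/4$ are best possible.
\end{abstract}

\section{Introduction}

We list the adjacency eigenvalues of a graph as $\lambda_1\ge\lambda_2\ge\cdots\ge\lambda_{\min}$. The \emph{spectral Moore problem} asks for the largest order $v(d,\lambda)$ of a connected $d$-regular graph with $\lambda_2\le\lambda$. Its bipartite counterpart asks for the largest number $b(k,\ell,\theta)$ of vertices of valency $k$ in a $(k,\ell)$-semiregular graph with $\lambda_2\le\theta$. The first number is finite for $\lambda<2\sqrt{d-1}$, by the Alon--Boppana theorem~\cite{alon}. The second is finite for $\theta<\sqrt{k-1}+\sqrt{\ell-1}$, by Feng and Li~\cite{fengLi}.

The general upper bounds come from Nozaki's linear programming method~\cite{nozaki}. Cioab\u{a}, Koolen, Nozaki, and Vermette~\cite{cknv} applied it to $v(d,\lambda)$. Versions followed for regular bipartite graphs~\cite{ckn}, for hypergraphs~\cite{ckmno}, and, in work of Lato~\cite{lato}, for $b(k,\ell,\theta)$. These are the spectral Moore bounds. Equality forces a distance-regular or distance-biregular graph, and such graphs are rare; see~\cite{cgnx} for recent nonexistence results. But excluding equality does not tell us whether a bound has the right order of magnitude.

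For small $\lambda$ it does not. Yang and Koolen~\cite{yangKoolen} showed that $v(d,\lambda)=2d+O(1)$ for fixed $\lambda\ge1$, whereas the spectral Moore bound is about $(\lambda+2)d$. Gupta~\cite{gupta} recently determined the constant term. Work of Balla~\cite{balla}, Ihringer~\cite{ihringer}, and R\"aty, Sudakov, and Tomon~\cite{rst} (see also~\cite{brst}) shows how long this persists: a $d$-regular graph on at least $(2+\varepsilon)d$ vertices has $\lambda_2=\Omega_\varepsilon(d^{1/3})$, and generalized quadrangles attain this order. These results concern dense graphs, and their eigenvalue bounds do not exceed the spectral Moore bound in order of magnitude once there are more than about $d^{4/3}$ vertices.

In this paper we show that such a jump recurs at every level of the spectral Moore bound. Let $q=(k-1)(\ell-1)$, let $m\ge3$ be an integer, let $w\ge0$, and suppose that
\begin{equation}\label{theta}
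\theta^2=k+\ell-2+2\sqrt q\cos(\pi/m)+w.
\end{equation}
When $w=0$, this $\theta$ is the second eigenvalue of the incidence graph of a generalized $2m$-gon with valencies $k$ and $\ell$, if one exists. Define
\begin{equation}\label{tau}
\mu=\frac{m}{2\sin^2(\pi/m)},\qquad \tau=\ell-1+\mu w,\qquad \tau_0=\frac{q^{1/4}}{\sqrt{2\cos(\pi/m)}}.
\end{equation}
For $\tau\le\tau_0$ and $q\to\infty$, the spectral Moore bound is $(1+o(1))(1+\tau)q^{m-1}$. We prove that, whenever $\tau/\tau_0$ is bounded above by a constant less than $1$,
\begin{equation}\label{main}
b(k,\ell,\theta)\le(1+o(1))\,\frac{1+(\ell-1)^{3-2m}}{1-\tau/\tau_0}\;q^{m-1}.
\end{equation}
So the factor $1+\tau$, which can have order $q^{1/4}$, is replaced by a constant. The error term is uniform in $m$. The improvement therefore also holds for fixed large valencies, at values of $\theta$ arbitrarily close to the Feng--Li threshold.

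For $m=3$ the range of $\tau$ is exact. The twisted triality hexagons have $\tau=\tau_0$, and they attain the spectral Moore bound. Haemers and Roos~\cite{haemersRoos} proved that a thick generalized hexagon of order $(s,t)$ has $t\le s^3$, and \eqref{main} is an asymptotic form of their inequality that needs no geometry.

Regular graphs are the case $\ell=2$. There we obtain
\[ v\bigl(d,\,2\sqrt{d-1}\cos(\pi/m)+w\bigr)=(2+o(1))\,d^{m-1}\qquad\text{for }0\le w=o(d^{1/4}), \]
when $m\in\{3,4,6\}$ and $d-1$ is a prime power. We also find a jump in the exponent. For infinitely many $d$, the number $v(d,\sqrt{d-1}+\alpha(d-1)^{1/4})$ has order $d^{9/4}$ when $\alpha=1$, whereas it is always $O(d^2)$ for fixed $\alpha<1/2$.

The proof has two parts. A linear programming argument shows that a graph much larger than $q^{m-1}$ needs many eigenvalues of its halved graph at or below about $-q/\tau$. A tensor-square argument shows that so many very negative eigenvalues force a large positive one. The second part is not a linear constraint on the spectrum of the kind used in~\cite{nozaki}, and it accounts for the improvement.

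Our results have two limits. They say nothing when $\tau\ge\tau_0$, which includes the case $k=\ell$. They also leave unchanged the exponential rate at which the upper bound grows as $\theta$ approaches the Feng--Li threshold.

\section{Preliminaries}

Let $G=(B,C)$ be a bipartite graph in which the vertices of $B$ have valency $k\ge2$ and those of $C$ have valency $\ell\ge2$. We assume that $q\ge2$, and put $n=|B|$. Let $N$ be the biadjacency matrix, with rows indexed by $B$. Denote the eigenvalues of $NN^T$ by $k\ell=z_1\ge z_2\ge\cdots\ge z_n\ge0$. If $\lambda_2(G)\le\theta$, then $z_2\le\theta^2$.

The \emph{normalized eigenvalues} of $G$ are
\[ x_i=\frac{z_i-k-\ell+2}{\sqrt q}. \]
Thus $x_1=(q+1)/\sqrt q$. We measure the least of them by $\kappa=\max\{0,-x_n/x_1\}$. Since $z_n\ge0$,
\begin{equation}\label{kappa}
\kappa\le\frac{k+\ell-2}{q+1}\le1.
\end{equation}

If $\Gamma$ is a $d$-regular graph, then its vertex--edge incidence graph is $(d,2)$-semiregular, and $NN^T=dI+A(\Gamma)$. In this case $q=d-1$, $x_i=\lambda_i(\Gamma)/\sqrt q$, and $\kappa=-\lambda_{\min}(\Gamma)/d$.

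Define $P_0=1$, $P_1=z-k$, $P_2=z^2-(2k+\ell-2)z+k(k-1)$, and
\[ P_j=(z-k-\ell+2)P_{j-1}-qP_{j-2}\qquad(j\ge3). \]
These polynomials count walks.

\begin{lem}[Lato {\cite[Section 4]{lato}}]\label{walks}
The $(u,v)$-entry of $P_j(NN^T)$ is the number of nonbacktracking walks of length $2j$ from $u$ to $v$.
\end{lem}

For matrices we write $\ip XY=\sum_{u,v}X_{uv}Y_{uv}$, and $J$ denotes the all-ones matrix. Recall that $\ip XY\ge0$ when $X$ and $Y$ are positive semidefinite.

\section{Orthogonal polynomials}

Let $U_{-1}=0$, $U_0=1$, and $U_{j+1}(x)=xU_j(x)-U_{j-1}(x)$. These Chebyshev polynomials satisfy $U_j(2\cos\varphi)=\sin((j+1)\varphi)/\sin\varphi$ and
\begin{equation}\label{product}
U_iU_j=U_{|i-j|}+U_{|i-j|+2}+\cdots+U_{i+j}.
\end{equation}
Put $\gamma=(\ell-1)/\sqrt q$ and $Q_j=P_0+\cdots+P_j$.

\begin{lem}\label{trace}
If $x=(z-k-\ell+2)/\sqrt q$, then
\[ Q_j(z)=q^{j/2}\bigl(U_j(x)+\gamma U_{j-1}(x)\bigr). \]
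Consequently $\sum_{i=1}^n\bigl(U_j(x_i)+\gamma U_{j-1}(x_i)\bigr)\ge0$ for every $j\ge0$.
\end{lem}

\begin{proof}
We have $Q_0=1$ and $Q_1=\sqrt q\,x+\ell-1$. The recurrence
\[ Q_j=\sqrt q\,x\,Q_{j-1}-q\,Q_{j-2} \]
holds for $j=2$ by direct calculation. It follows for larger $j$ by adding the recurrence for $P_j$. This proves the formula. The sum in the statement is $q^{-j/2}\operatorname{tr}Q_j(NN^T)$, which is nonnegative by Lemma~\ref{walks}.
\end{proof}

Fix $m\ge3$, and let $\xi=2\cos(\pi/m)$, so that $1\le\xi<2$. Put $g_i=U_i(\xi)$. Then $g_i\ge1$ for $0\le i\le m-2$, while $g_{m-2}=1$ and $g_{m-1}=0$. Define
\[ R(x)=\sum_{i=0}^{m-2}g_iU_i(x). \]
The three-term recurrence gives
\begin{equation}\label{cd}
(x-\xi)R(x)=U_{m-1}(x).
\end{equation}
We also have
\[ R(\xi)=\sum_{i=0}^{m-2}g_i^2=\sum_{i=1}^{m-1}\frac{\sin^2(i\pi/m)}{\sin^2(\pi/m)}=\mu. \]
To keep our bounds uniform in $m$, we need to compare two expansions.

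\begin{lem}\label{coeffs}
Write $R^2=\sum_je_jU_j$ and $RU_{m-1}=\sum_jf_jU_j$. Then $e_0=\mu$, $f_0=0$, and $f_1=1$. For $1\le j\le2m-3$,
\[ f_j\ge1,\qquad 0\le e_j\le4\mu f_j,\qquad f_{j+1}\le3f_j. \]
\end{lem}

\begin{proof}
By \eqref{product}, $f_j$ is the sum of the $g_i$ with $|m-1-j|\le i\le m-2$ and $i\equiv m-1-j\pmod 2$. This gives $f_0=0$ and $f_1=g_{m-2}=1$. For $1\le j\le 2m-3$, put $h=\min\{j,2m-2-j\}$. The sum has $\lceil h/2\rceil$ terms, so $f_j\ge\max\{1,h/2\}$.

Likewise, $e_j$ is the sum of $g_ig_{i'}$ over the pairs $0\le i,i'\le m-2$ with $|i-i'|\le j\le i+i'$ and $i+i'\equiv j\pmod2$. In particular $e_0=\mu$. For a given $i$ there are at most $\min\{j+1,2m-3-j\}\le2h$ choices of $i'$. Using $g_ig_{i'}\le(g_i^2+g_{i'}^2)/2$, we get $e_j\le2h\mu\le4\mu f_j$.

Finally, $(x-\xi)RU_{m-1}=U_{m-1}^2=U_0+U_2+\cdots+U_{2m-2}$. Comparing coefficients gives $f_{j-1}+f_{j+1}-\xi f_j\le1$. Hence $f_{j+1}\le2f_j+1\le3f_j$.
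\end{proof}

\section{Negative eigenvalues}

In this section, $A$ is a symmetric $n\times n$ matrix with nonnegative entries and constant row sum $d>0$. We suppose that its eigenvalues on the orthogonal complement of the all-ones vector are at most $\lambda$, where $\lambda\ge0$. Then
\[ M=\lambda I+\frac dnJ-A \]
is positive semidefinite.

Let $-\Lambda_1\le-\Lambda_2\le\cdots$ be the negative eigenvalues of $A$, with orthonormal eigenvectors $\psi_1,\psi_2,\ldots$. Given $r$, we assign to each index $u$ the vector
\[ p_u=(\psi_1(u),\ldots,\psi_r(u)), \]
so that $\sum_u\|p_u\|^2=r$.

The first lemma passes from $p_u$ to $p_u\otimes p_u/\|p_u\|$. This device goes back to Barak, Raghavendra, and Steurer~\cite{brs}. Inequalities of the same kind between negative and positive eigenvalues appear in work of Buhai, Hua, Steurer, and V\'ari-Kakas~\cite{bhsv} and of Hsieh~\cite{hsieh}. We prove the form that we need.

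\begin{lem}\label{square}
If $A$ has at least $r$ negative eigenvalues, then $\Lambda_r^2\le d\lambda+d^2/r$.
\end{lem}

\begin{proof}
The matrix $E$ with entries $E_{uv}=p_u^Tp_v$ is an orthogonal projection. Define
\[ W_{uv}=\frac{E_{uv}^2}{\|p_u\|\,\|p_v\|}, \]
with $W_{uv}=0$ if $p_u$ or $p_v$ is zero. This is a Gram matrix of trace $r$. By the arithmetic--geometric mean inequality,
\[ \ip JW\le\sum_{u:\,p_u\ne0}\frac{\sum_vE_{uv}^2}{E_{uu}}\le n. \]
Since $\ip MW\ge0$, it follows that $\ip AW\le\lambda r+d$. The Cauchy--Schwarz inequality now gives
\[ (r\Lambda_r)^2\le\ip AE^2\le\ip AW\sum_{u,v}A_{uv}\|p_u\|\,\|p_v\|\le(\lambda r+d)\,dr. \qedhere \]
\end{proof}

This is enough for the order of magnitude in \eqref{main}. For the constant, we need to control the first few negative eigenvalues more closely.

\begin{lem}\label{cones}
For every $r\ge1$ and $0<\delta<1$ there is a constant $K=K(r,\delta)$ such that, if $A$ has at least $r$ negative eigenvalues, then
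\[ (1-\delta)(\Lambda_1+\cdots+\Lambda_r)\le d+K\lambda. \]
\end{lem}

\begin{proof}
Partition the unit sphere of $\mathbb R^r$ into $K$ cells of diameter at most $\sqrt{\delta/r}$, and choose a point $y_j$ in the $j$th cell. Let $S_j$ be the set of $u$ such that $p_u\ne0$ and $p_u/\|p_u\|$ lies in that cell. For each nonempty $S_j$, let $h_j$ be the unit vector supported on $S_j$ whose entries there are positive and proportional to $\|p_u\|$.

The vectors $h_j$ are orthonormal and nonnegative. Hence $h_j^TAh_j\ge0$, and
\[ \sum_jh_j^TMh_j\le\sum_j\Bigl(\lambda+\frac{d|S_j|}n\Bigr)\le K\lambda+d. \]

Fix $i\le r$. Consider the vector whose entry at $u\in S_j$ is $\|p_u\|(y_j)_i$, and which is zero outside the sets $S_j$. It lies in the span of the $h_j$, and its squared distance from $\psi_i$ is at most $\sum_u\|p_u\|^2\delta/r=\delta$. Therefore $\sum_j(h_j^T\psi_i)^2\ge1-\delta$. Since $M-\sum_{i\le r}\Lambda_i\psi_i\psi_i^T$ is positive semidefinite,
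\[ \sum_jh_j^TMh_j\ge(1-\delta)(\Lambda_1+\cdots+\Lambda_r). \qedhere \]
\end{proof}

\section{Linear programming bound with exceptional eigenvalues}

The bounds in~\cite{cknv,lato} use a polynomial that is nonpositive at every nontrivial eigenvalue. We use a polynomial of even degree, of the shape familiar from Levenshtein's bounds~\cite{levenshtein}, and allow it to be positive at very negative eigenvalues. Those eigenvalues then appear in the bound.

\begin{thm}\label{lp}
Let $m\ge3$, $s\ge0$, and $a\ge9$, and suppose that $a(\mu s+\gamma)<1$. If $x_2\le\xi+s$, then
\[ n\bigl(1-a(\mu s+\gamma)\bigr)\le q^{m-1}\Bigl(\frac q{q-1}\Bigr)^2\Biggl(1+\frac a{x_1-\xi}+\sum_{x_i<\xi-a}\Bigl(\frac{x_i}{x_1}\Bigr)^{2m-2}\Biggr). \]
\end{thm}

\begin{proof}
Let
\[ F(x)=(x-\xi-s)(x-\xi+a)R(x)^2. \]
By \eqref{cd}, we have $F=U_{m-1}^2+(a-s)RU_{m-1}-asR^2$. Write $F=\sum_{j=0}^{2m-2}c_jU_j$.

The hypothesis implies that $a\mu s<1$, $s<1$, and $\gamma<1/a$. By Lemma~\ref{coeffs},
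\[ c_0=1-a\mu s,\qquad c_1\le a,\qquad c_{2m-2}=1, \]
and
\[ (a-5)f_j\le c_j\le(a+1)f_j\qquad(1\le j\le2m-3). \]
Since $a\ge9$, it follows for these $j$ that
\begin{equation}\label{ratio}
\gamma c_{j+1}\le\frac{3(a+1)}a\,f_j\le(a-5)f_j\le c_j.
\end{equation}

Now write $F=\sum_j\tilde c_j(U_j+\gamma U_{j-1})$. Then $\tilde c_{2m-2}=1$ and $\tilde c_j=c_j-\gamma\tilde c_{j+1}$. Downward induction using \eqref{ratio} shows that $0\le\tilde c_j\le c_j$ for all $j\ge1$. Hence
\[ \tilde c_0\ge c_0-\gamma c_1\ge1-a(\mu s+\gamma), \]
and Lemma~\ref{trace} gives
\begin{equation}\label{lower}
\sum_{i=1}^nF(x_i)\ge n\bigl(1-a(\mu s+\gamma)\bigr).
\end{equation}

We next bound the terms of this sum from above. If $\xi-a\le x_i\le\xi+s$, then $F(x_i)\le0$. For the largest eigenvalue,
\[ F(x_1)\le\Bigl(1+\frac a{x_1-\xi}\Bigr)U_{m-1}(x_1)^2. \]
If $x_i<\xi-a$, put $y=\xi-x_i$. Then $(y+s)(y-a)\le y^2$, so $F(x_i)\le U_{m-1}(x_i)^2$.

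The zeros of $U_{m-1}$ lie in $(-2,2)$ and are symmetric about zero. So $U_{m-1}(t)/t^{m-1}$ is positive and increasing for $t>2$. If $x_i<\xi-a$, then $2<|x_i|\le x_1$ by \eqref{kappa}, and therefore
\[ F(x_i)\le(x_i/x_1)^{2m-2}\,U_{m-1}(x_1)^2. \]
Finally,
\[ U_{m-1}(x_1)=\frac{q^{m/2}-q^{-m/2}}{q^{1/2}-q^{-1/2}}\le q^{(m-1)/2}\,\frac q{q-1}. \]
Combining these estimates with \eqref{lower} proves the theorem.
\end{proof}

\section{Upper bound for graphs with given second eigenvalue}

We can now prove the main result. Throughout, $\theta$, $\tau$, and $\tau_0$ are given by \eqref{theta} and \eqref{tau}.

\begin{thm}\label{mainThm}
For every $0<\varepsilon<1$ there is a $q_0$ with the following property. Suppose that $q\ge q_0$, $m\ge3$, $w\ge0$, and $\tau\le(1-\varepsilon)\tau_0$. Then every $(k,\ell)$-semiregular graph $G=(B,C)$ with $z_2\le\theta^2$ satisfies
\[ |B|\le(1+\varepsilon)\,\frac{1+\kappa^{2m-3}}{1-\tau/\tau_0}\;q^{m-1}. \]
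\end{thm}

\begin{proof}
Put $\delta=\varepsilon^2/100$. Each $o(1)$ below tends to zero as $q\to\infty$, at a rate depending only on $\varepsilon$. Since $\xi\ge1$ and $\mu\ge1$, both $\ell-1$ and $w$ are at most $q^{1/4}$.

We apply Theorem~\ref{lp} with
\[ s=w/\sqrt q,\qquad a=(1+\delta)\,q^{1/4}\sqrt\xi. \]
For large $q$ we have $a\ge9$. Also
\[ a(\mu s+\gamma)=\frac{a\tau}{\sqrt q}=(1+\delta)\frac\tau{\tau_0}<1, \]
and $a/(x_1-\xi)=o(1)$.

Let $\nu$ be the number of normalized eigenvalues below $\xi-a$. For $r\le\nu$, put $t_r=-x_{n+1-r}/x_1$, so that $0<t_r\le\kappa\le1$. Theorem~\ref{lp} gives
\begin{equation}\label{applied}
n\Bigl(1-(1+\delta)\frac\tau{\tau_0}\Bigr)\le(1+o(1))\,q^{m-1}\Bigl(1+\sum_{r\le\nu}t_r^{2m-2}\Bigr).
\end{equation}

To bound the sum, let $A=NN^T-kI$. This matrix has nonnegative entries and eigenvalues $\sqrt q\,x_i+\ell-2$. It satisfies the assumptions of Section~4 with
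\[ d=k(\ell-1)=(1+o(1))q,\qquad \lambda=\xi\sqrt q+w+\ell-2=(1+o(1))\xi\sqrt q. \]
For $r\le\nu$ we have $-\sqrt q\,x_{n+1-r}\ge\sqrt q\,(a-\xi)$, which has order $q^{3/4}$. The shift by $\ell-2$ is negligible in comparison, so
\[ t_r=(1+o(1))\frac{\Lambda_r}d,\qquad \Lambda_r\ge(1-o(1))\,a\sqrt q=(1+\delta-o(1))\sqrt{d\lambda}. \]
For large $q$ it follows that $d\lambda\le\Lambda_r^2/(1+\delta)$. Lemma~\ref{square} then gives $\Lambda_r^2\le(1+\delta)d^2/(\delta r)$, and so
\[ t_r^2\le\frac2{\delta r}. \]

Let $r_0=\lceil4/\delta^3\rceil$. Since $2m-2\ge4$,
\[ \sum_{r_0<r\le\nu}t_r^{2m-2}\le\sum_{r>r_0}\frac4{\delta^2r^2}\le\delta. \]
The remaining terms are bounded in number, and $\lambda/d=o(1)$. So Lemma~\ref{cones} gives $\sum_{r\le\min\{r_0,\nu\}}t_r\le1+2\delta$ for large $q$. Therefore
\[ \sum_{r\le\nu}t_r^{2m-2}\le(1+2\delta)\kappa^{2m-3}+\delta. \]
For large $q$, the right side of \eqref{applied} is thus at most $(1+4\delta)(1+\kappa^{2m-3})q^{m-1}$.

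On the left side, the assumption $1-\tau/\tau_0\ge\varepsilon$ gives
\[ 1-(1+\delta)\frac\tau{\tau_0}\ge\Bigl(1-\frac\delta\varepsilon\Bigr)\Bigl(1-\frac\tau{\tau_0}\Bigr). \]
Since $(1+4\delta)/(1-\delta/\varepsilon)\le1+\varepsilon$, the theorem follows.
\end{proof}

Bounding $\kappa$ in terms of the valencies gives \eqref{main}.

\begin{cor}\label{bBound}
For every $0<\varepsilon<1$, all sufficiently large $q$, all $m\ge3$, and all $w\ge0$ with $\tau\le(1-\varepsilon)\tau_0$,
\[ b(k,\ell,\theta)\le(1+\varepsilon)\,\frac{1+(\ell-1)^{3-2m}}{1-\tau/\tau_0}\;q^{m-1}. \]
\end{cor}

\begin{proof}
If $\ell=2$, use $\kappa\le1$. If $\ell\ge3$, then \eqref{kappa} gives $\kappa\le1/(\ell-1)+q^{-3/4}$. On $[0,2/3]$, every function $t^j$ with $j\ge1$ an integer has derivative at most $2$. Hence $\kappa^{2m-3}\le(\ell-1)^{3-2m}+2q^{-3/4}$ for large $q$. Now apply Theorem~\ref{mainThm} with $\varepsilon/2$.
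\end{proof}

For regular graphs, the result can be stated as a refinement of the Alon--Boppana bound.

\begin{cor}\label{alonBoppana}
For every $0<\varepsilon<1$ there is a $d_0$ with the following property. Let $d\ge d_0$ and $m\ge3$, and let $\Gamma$ be a $d$-regular graph on $\sigma(d-1)^{m-1}$ vertices, where $\sigma\ge2/(1-\varepsilon)$. Then
\[ \lambda_2(\Gamma)>2\sqrt{d-1}\cos\frac\pi m+\Bigl(1-\frac2\sigma-\varepsilon\Bigr)\frac{2\sin^2(\pi/m)}{m\sqrt{2\cos(\pi/m)}}\,(d-1)^{1/4}. \]
\end{cor}

\begin{proof}
Take $k=d$ and $\ell=2$. The last term of the bound is $w=(1-2/\sigma-\varepsilon)\tau_0/\mu$, which is nonnegative. For large $d$,
\[ \frac\tau{\tau_0}=1-\frac2\sigma-\varepsilon+\frac1{\tau_0}\le1-\frac2\sigma-\frac\varepsilon2. \]
Suppose that the inequality in the statement fails. Then Theorem~\ref{mainThm} applies to the incidence graph of $\Gamma$ with $\varepsilon/4$ in place of $\varepsilon$. It gives
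\[ \sigma\le\frac{2(1+\varepsilon/4)}{2/\sigma+\varepsilon/2}, \]
which says that $\sigma\le1$. This is a contradiction.
\end{proof}

Since $\sin(\pi/m)\ge2/m$, this gives the inequality in the abstract. Theorem~\ref{mainThm} also describes the graphs that come close to the bound. If $w=o(\tau_0/\mu)$ and $\Gamma$ has $(2-o(1))(d-1)^{m-1}$ vertices, then $\kappa\to1$. That is, $\lambda_{\min}(\Gamma)=-(1-o(1))d$.

\section{Comparison to previous bounds}

We first evaluate the spectral Moore bound in our range. Lato~\cite[Section 7]{lato} shows that, if $c>0$ and $\theta^2$ is the largest root of $Q_m+(c-1)Q_{m-1}$, then
\begin{equation}\label{moore}
b(k,\ell,\theta)\le Q_{m-1}(k\ell)+\frac{k(\ell-1)q^{m-1}}c.
\end{equation}
For $\ell=2$ this is the bound of~\cite{cknv}.

Let $\theta$ be as in \eqref{theta}, with $\tau\le\tau_0$ and $q\to\infty$, and put $s=w/\sqrt q$. Since $\mu\ge m^3/(2\pi^2)$, we have $m^3s=o(1)$, and in particular $\xi+s\le2$. On $[-2,2]$ we have $|U_j'|\le(j+1)^3$, and hence $|R'|\le m^5$. At $x=\xi+s$ it follows that
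\[ U_m=-1+o(1),\qquad U_{m-1}=sR=(1+o(1))\mu s,\qquad U_{m-2}=1+o(1). \]
Lemma~\ref{trace} then gives
\[ c-1=-\sqrt q\;\frac{U_m+\gamma U_{m-1}}{U_{m-1}+\gamma U_{m-2}}=(1+o(1))\frac q\tau. \]
So the right side of \eqref{moore} is $(1+o(1))(1+\tau)q^{m-1}$, uniformly in $m$. At $w=0$ it is exactly $\ell(1+q+\cdots+q^{m-1})$, and Lato's other bound takes the same value there.

The parameters and eigenvalues of the generalized polygons below can be found in Brouwer, Cohen, and Neumaier~\cite[Section 6.5]{bcn}.

\begin{ex}
Let $w=0$. Then
\[ \frac\tau{\tau_0}=\Bigl(\frac{4\cos^2(\pi/m)\,(\ell-1)^3}{k-1}\Bigr)^{1/4}. \]
If $k-1\ge(1+\varepsilon)\,4\cos^2(\pi/m)(\ell-1)^3$, then Corollary~\ref{bBound} gives $b(k,\ell,\theta)=O_\varepsilon(q^{m-1})$. This improves the spectral Moore bound by a factor of order $\ell$.

For $m=3$ the condition is $k-1\ge(1+\varepsilon)(\ell-1)^3$. For every prime power $p$, there is a twisted triality hexagon with $\ell=p+1$ points on each line and $k=p^3+1$ lines through each point. It has $m=3$, $w=0$, and $\tau=\tau_0=p$. Its number of points is $\ell(1+q+q^2)\sim q^{9/4}$. Thus the conclusion $b(k,\ell,\theta)=O(q^2)$ fails at $\tau=\tau_0$, and the threshold is exact.
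\end{ex}

\begin{ex}
Let $m\in\{3,4,6\}$, and let $d-1=p$ be a prime power. The incidence graph of a generalized $m$-gon of order $(p,p)$ is $d$-regular. It has $2(1+p+\cdots+p^{m-1})$ vertices and $\lambda_2=2\sqrt p\cos(\pi/m)$. Together with Theorem~\ref{mainThm}, this shows that
\[ v\bigl(d,\,2\sqrt{d-1}\cos(\pi/m)+w\bigr)=(2+o(1))\,d^{m-1} \]
whenever $0\le w=o(d^{1/4})$. In the same range, the bound of~\cite{cknv} is $(2+\mu w)(1+o(1))\,d^{m-1}$. In particular, the constant $2$ in Corollary~\ref{alonBoppana} cannot be lowered for these $m$.
\end{ex}

\begin{ex}
For $m=3$ we have $\mu=2$ and $\tau_0=(d-1)^{1/4}$. By Theorem~\ref{mainThm}, for fixed $0\le\alpha<1/2$,
\[ v\bigl(d,\,\sqrt{d-1}+\alpha(d-1)^{1/4}\bigr)\le\frac{2+o(1)}{1-2\alpha}\,d^2. \]
The point graph of the twisted triality hexagon has valency $d=p^4+p$, more than $p^9$ vertices, and $\lambda_2=p^2+p-1$. For these $d$, therefore,
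\[ v\bigl(d,\,\sqrt{d-1}+(d-1)^{1/4}\bigr)\ge(1-o(1))\,d^{9/4}. \]
The calculation following \eqref{moore}, which needs only $\tau=O(q^{1/4})$, gives a matching upper bound $O(d^{9/4})$. So the exponent $1/4$ in Corollary~\ref{alonBoppana} is best possible for $m=3$. As $\sigma\to\infty$, its coefficient is correct to within a factor of two.
\end{ex}

\begin{ex}
Fix a sufficiently large $d$, and for each $m\ge3$ choose $w$ so that $\tau=\tau_0/2$. The numbers $2\sqrt{d-1}\cos(\pi/m)+w$ tend to $2\sqrt{d-1}$ as $m\to\infty$. At each of them, Theorem~\ref{mainThm} bounds the order by $5(d-1)^{m-1}$. The bound of~\cite{cknv} exceeds $\frac13(d-1)^{m-3/4}$.
\end{ex}

For $m\ge4$ we do not know the true width of the window. The Ree--Tits octagons have $\ell=p+1$ and $k=p^2+1$, where $p$ is an odd power of $2$. They attain the spectral Moore bound with $m=4$ and $\tau=q^{1/3}$. So for $m=4$ the jump occurs between orders $q^{1/4}$ and $q^{1/3}$, and it remains open where.

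\end{document}
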